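# Poincaré duality and surface groups in the prosolvable category

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the prosolvable form of the Eckmann–Müller recognition problem for orientable surface groups. A prosolvable group is the completion of a closed orientable surface group if and only if it satisfies oriented Poincaré duality in dimension two, the Euler–Poincaré formula, and a hyperbolicity condition on certain canonical quadratic forms. The last condition is automatic for profinite groups of odd order. It is not automatic once $2$ and an odd prime both occur: in every genus $g\ge2$ we construct continuum many groups that satisfy the first two conditions and are not surface groups. They are torsion-free, contain a prosolvable surface group of index two, and can be made to agree with a surface group up to any given derived length.

## 1. Introduction

This paper determines which orientable prosolvable Poincaré duality groups of dimension two come from surfaces. The answer involves two invariants of a simple module $V$: the dimension of $H^1(G,V)$, and a quadratic form on this space that refines the cup product.

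Three facts come out of their study: **(a)** the two invariants determine the group, **(b)** in odd order the first one suffices, and **(c)** in general the second one can be prescribed freely, so that a torsion-free finite extension of a prosolvable surface group need not be a surface group.

### 1.1. The recognition problem for surface groups

By Eckmann–Müller [EM80] and Eckmann–Linnell [EL83], a discrete Poincaré duality group of dimension two is a surface group. In particular, so is a torsion-free group with a surface subgroup of finite index.

For pro-$p$ groups the corresponding classification is due to Demushkin, Serre and Labute [Dem61, Ser63, Lab67]. It shows that the orientable groups are the pro-$p$ completions of surface groups. Wilkes extended it to pairs [Wil20], and we refer to [Mor22] for the use of Poincaré duality in profinite rigidity. To our knowledge, no recognition theorem was available for prosolvable surface groups involving two or more primes.

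**1.1.1.** Fix a non-empty set of primes $\Sigma$, and let $\mathcal C$ be the class of finite solvable $\Sigma$-groups. Let $\pi_g$ be the fundamental group of a closed oriented surface of genus $g\ge1$, and $\Pi_g$ its pro-$\mathcal C$ completion.

By a *$\mathrm{PD}_2$-group* we mean a pro-$\mathcal C$ group that satisfies Poincaré duality in dimension two, with trivial orientation character, at every $p\in\Sigma$. It has *genus $g$* if, for every finite module $M$,

$$\frac{|H^0(G,M)|\,|H^2(G,M)|}{|H^1(G,M)|}=|M|^{2-2g}.\tag{1.1}$$

A non-zero invariant alternating form on a simple module $V$ induces a canonical quadratic form on $H^1(G,V)$, in every characteristic (Section 2.2). We call $V$ *neutral* if all these quadratic forms are hyperbolic. We call $V$ *symplectic* if it has a non-zero invariant alternating form that is bilinear over the field $\operatorname{End}_G(V)$. The first main result is proved in Section 3.1.

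**Theorem 1.1.** *A pro-$\mathcal C$ group $G$ is isomorphic to $\Pi_g$ if and only if it is a $\mathrm{PD}_2$-group of genus $g$ whose symplectic simple modules are all neutral.*

**1.1.2.** The second main result says exactly when the quadratic condition is needed; see Corollary 3.3 and Section 3.3.

**Theorem 1.2.** *Let $g\ge2$. If $2\notin\Sigma$ or $\Sigma=\{2\}$, then $\Pi_g$ is the only $\mathrm{PD}_2$-group of genus $g$.*

*For every other $\Sigma$ and every $m\ge1$, there are $2^{\aleph_0}$ pairwise non-isomorphic $\mathrm{PD}_2$-groups $G$ of genus $g$, none isomorphic to any $\Pi_h$, such that:*

1. *$G$ is torsion-free and has an open subgroup of index two isomorphic to $\Pi_{2g-1}$;*
2. *the maximal $m$-step solvable quotients of $G$ and $\Pi_g$ are isomorphic;*
3. *every open subgroup of index $d$ has a pro-$\mathcal C$ presentation with $2+2d(g-1)$ generators and one relator.*

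By the Feit–Thompson theorem [FT63], the first assertion covers all profinite groups of odd order, with no solvability hypothesis.

In general that hypothesis cannot be removed from Theorem 1.1. Indeed, for $g\ge2$ the prosolvable completion of $\pi_g$ satisfies all the conditions at all primes, and it is not the profinite completion.

### 1.2. Duality groups: uniqueness and existence

Both theorems follow from a general description of $\mathrm{PD}_2$-groups. Its precise form is given in Theorems 3.2 and 3.5.

**Theorem 1.3.** *Two $\mathrm{PD}_2$-groups are isomorphic if, for each simple module of each common finite quotient, their first cohomology groups have the same dimension and isometric quadratic forms. In genus $g\ge2$, one may prescribe independently, for each type of symplectic module, whether its quadratic forms are hyperbolic.*

The first part is proved by counting lifts along a chief series while recording the image of the fundamental class. The counts turn out to be Gauss sums. The second part is a direct construction by a tower of finite groups.

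### 1.3. Relation with local Galois groups and finite covers

**1.3.1.** The closest earlier result is the uniqueness theorem for Demushkin formations of Koch and Wingberg [Koc78, Win82], which underlies the Jannsen–Wingberg presentation of $p$-adic Galois groups [JW82]. It concerns extensions of a fixed tame group by a pro-$p$ group, and a hyperbolicity condition is already among its axioms. The groups considered here have no such structure, since their primes alternate indefinitely along a chief series.

In cohomological dimension one, Borne and Emsalem determined the prosolvable fundamental group of an affine curve from the Euler–Poincaré formula [BE08].

**1.3.2.** Counting along a chief series goes back to Gaschütz [Gas59]. Dunfield and Thurston sort the finite quotients of surface groups by their fundamental class [DT06]. Oriented finite groups, their minimal extensions, and invariants of symplectic modules are central to the work of Sawin and Wood on $3$-manifold groups [SW24]. We use these ideas in Section 2.4. The one deep result from character theory that we need is stated as Theorem 2.8.

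*Notations.* Homomorphisms and cochains are continuous. A *module* is finite, discrete, and of order a product of primes in $\Sigma$. We put $I=\bigoplus_{p\in\Sigma}\mathbf Q_p/\mathbf Z_p\subset\mathbf Q/\mathbf Z$, with trivial action, and $M^\vee=\operatorname{Hom}(M,I)$. We identify $I[p]$ with $\mathbf F_p$ and write $\mathbf e(t)=\exp(2\pi it)$. Dimensions are over the prime field unless another field is indicated.

## 2. Quadratic invariants of duality groups

After recalling the basic properties of $\mathrm{PD}_2$-groups, we attach quadratic forms to their simple modules and show that these forms are hyperbolic for surface groups (Proposition 2.9). We then compute the number of solutions of a minimal embedding problem (Corollary 2.12). These two statements are the input for Section 3.

### 2.1. Traces and duality

**2.1.1.** It is convenient to treat finite and infinite groups together.

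**Definition 2.1.** A *trace* on a pro-$\mathcal C$ group $G$ is a homomorphism $\tau\colon H^2(G,I)\to I$. With the cup product, it defines for each module $M$ maps

$$D^i_M\colon H^i(G,M)\longrightarrow H^{2-i}(G,M^\vee)^\vee .$$

The pair $(G,\tau)$ is a *$\mathrm{PD}_2$-group* if all the groups $H^i(G,M)$ are finite and all the maps $D^i_M$, $i\geq 0$, are bijective. For a homomorphism $f\colon G\to Q$ we write $f_*\tau=\tau\circ f^*$.

A $\mathrm{PD}_2$-group has cohomological dimension two, so it is torsion-free. Duality for the modules $I[n]$ shows that $\tau$ is an isomorphism. Hence $\tau$ is unique up to an automorphism of $I$.

Suppose that $G$ has genus $g$. By Shapiro's lemma, an open subgroup of index $d$, with the trace $\tau\circ\operatorname{cor}$, is a $\mathrm{PD}_2$-group of genus $1+d(g-1)$. For a simple module $V$, formula (1.1) reads

$$\dim H^1(G,V)=(2g-2)\dim V+2\dim V^G,\qquad |Z^1(G,V)|=|V|^{2g-1}|V^G|.\tag{2.1}$$

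**Proposition 2.2.** *The group $\Pi_g$, with the trace given by the fundamental class, is a $\mathrm{PD}_2$-group of genus $g$.*

*Proof.* It suffices to show that $H^*(\Pi_g,M)\to H^*(\pi_g,M)$ is bijective. By dimension shifting, this holds if each class of positive degree in $H^*(\pi_g,M)$ vanishes on a subgroup that is open in the pro-$\mathcal C$ topology; compare [Ser97, I §2.6].

We may first pass to a cover on which $M$ is trivial. A class of degree one is then a homomorphism, and it vanishes on its kernel. A class of degree two vanishes on a cyclic cover of degree $|M|$. There are no non-zero classes of higher degree. ∎

**2.1.2.** The genus already controls presentations. The following is a case of the method of [Lub01].

**Proposition 2.3.** *A $\mathrm{PD}_2$-group $G$ of genus $g$ has a pro-$\mathcal C$ presentation with $2g$ generators and one relator.*

*Proof.* Let $E$ be a finite quotient of $G$, let $V$ be a minimal normal subgroup, and put $Q=E/V$. A generating $2g$-tuple of $Q$ has $|V|^{2g}$ lifts to $E$. Those that do not generate $E$ correspond to the sections of $E\to Q$. If sections exist, their number is

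$$|Z^1(Q,V)|<|Z^1(E,V)|\le|Z^1(G,V)|\le|V|^{2g}.$$

By induction every finite quotient of $G$ is $2g$-generated, and so is $G$.

Write $G=F/R$ with $F$ free pro-$\mathcal C$ of rank $2g$. For a simple $G$-module $V$, the exact sequence

$$0\to Z^1(G,V)\to Z^1(F,V)\to\operatorname{Hom}_F(R,V)\to H^2(G,V)\to0$$

and (2.1) give $|\operatorname{Hom}_F(R,V)|=|V|$. The quotient of $R$ by the intersection of its maximal $F$-invariant open subgroups is therefore $\prod_V V^{\dim_k V}$, where $k=\operatorname{End}_G(V)$. This is a topologically cyclic module, and any lift of a generator normally generates $R$. ∎

### 2.2. The quadratic forms of a simple module

**2.2.1.** Solvability enters through the following standard vanishing.

**Lemma 2.4.** *Let $V$ be a non-trivial simple module of characteristic $p$ for a pro-$\mathcal C$ group, and let $\Gamma$ be the image of the group in $\mathrm{GL}(V)$. Then $\Gamma$ has a normal $r$-subgroup $R$, for a prime $r\ne p$, with $V^R=0$. Moreover $H^i(\Gamma,V)=H^i(\Gamma,V^\vee)=0$ for all $i$.*

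*Proof.* A minimal normal subgroup $R$ is an $r$-group for some prime $r$. Since $V$ is simple and faithful, $V^R=0$, which forces $r\neq p$. Thus $H^*(R,V)=0$, and the Hochschild–Serre spectral sequence gives $H^*(\Gamma,V)=0$. The same argument applies to $V^\vee$. ∎

As $I$ is divisible, the commutator pairing identifies $H^2(V,I)$ with the group $\operatorname{Alt}(V)$ of alternating forms on $V$. In the spectral sequence of $V\rtimes\Gamma$, the row $H^*(\Gamma,V^\vee)$ vanishes by Lemma 2.4, and the bottom row survives because the extension splits. Restriction to $\Gamma$ and to $V$ therefore gives

$$H^2(V\rtimes\Gamma,I)\cong H^2(\Gamma,I)\oplus\operatorname{Alt}(V)^\Gamma.\tag{2.2}$$

By a *form* on $V$ we mean a non-zero element $b\in\operatorname{Alt}(V)^\Gamma$. A form is non-degenerate, and trivial simple modules have no forms. Let $\alpha_b$ be the class corresponding to $(0,b)$ in (2.2).

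Let $(G,\tau)$ be a pro-$\mathcal C$ group with a trace, acting on $V$ through a surjection $\rho\colon G\to\Gamma$. A cocycle $c\in Z^1(G,V)$ gives a homomorphism $(c,\rho)\colon G\to V\rtimes\Gamma$, and cohomologous cocycles give conjugate homomorphisms. We can thus define

$$q_b\colon H^1(G,V)\to I,\qquad q_b(c)=\tau\bigl((c,\rho)^*\alpha_b\bigr).$$

**Lemma 2.5.** *The function $q_b$ is an $\mathbf F_p$-valued quadratic form, and*

$$q_b(c+c')-q_b(c)-q_b(c')=\tau(c'\cup_b c).$$

*In particular, $q_b$ is non-degenerate when $(G,\tau)$ is a $\mathrm{PD}_2$-group.*

*Proof.* The central extension defined by $\alpha_b$ has the form $\widehat V\rtimes\Gamma$, where $\widehat V$ is an extension of $V$ by $I$ with commutator pairing $b$. Lift $c$ to a cochain $\hat c\colon G\to\widehat V$. Then $\hat c(x)\cdot{}^x\hat c(y)=z(x,y)\,\hat c(xy)$, where $z$ represents $(c,\rho)^*\alpha_b$. Define $\hat c'$ and $z'$ in the same way.

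For the lift $\hat c\hat c'$ of $c+c'$, moving $\hat c'(x)$ past ${}^x\hat c(y)$ gives the cocycle

$$z(x,y)+z'(x,y)+b\bigl(c'(x),xc(y)\bigr).$$

This proves the formula. By (2.2), the class $\alpha_b$ is killed by $p$ and fixed by the automorphism $-1$ of $V$. So $q_b$ takes values in $\mathbf F_p$ and $q_b(-c)=q_b(c)$. Together with the formula, this shows that $q_b$ is a quadratic form. ∎

**2.2.2.** For a $\mathrm{PD}_2$-group $G$, consider the Gauss sum

$$\gamma_G(V,b)=\sum_{c\in H^1(G,V)}\mathbf e(q_b(c)).$$

If $G$ has genus $g$, then $H^1(G,V)$ has even dimension and $\gamma_G(V,b)=\pm|V|^{g-1}$. The sign is $+$ exactly when $q_b$ is *hyperbolic*, that is, when it vanishes on a subspace of half the dimension. Changing the trace multiplies $q_b$ by a non-zero scalar, so hyperbolicity does not depend on the trace.

**Definition 2.6.** A simple module $V$ is *neutral* if $q_b$ is hyperbolic for every form $b$ on $V$. It is *symplectic* if it has a non-zero invariant alternating $k$-bilinear form, where $k=\operatorname{End}_G(V)$.

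**Lemma 2.7.** *For a $\mathrm{PD}_2$-group of genus $g$, every simple module that is not symplectic is neutral.*

*Proof.* Let $b$ be a form on $V$, and let $a\mapsto\bar a$ be the adjoint involution of the finite field $k$.

Suppose that this involution is trivial. Then $b=\operatorname{Tr}_{k/\mathbf F_p}\circ\beta$ for an invariant $k$-bilinear form $\beta$. Moreover $b(av,v)=0$ for all $a$ and $v$. For odd $p$ this follows from $b(av,v)=b(v,av)$, and for $p=2$ from the fact that $a$ is a square. Thus $\beta$ is alternating and $V$ is symplectic, contrary to the hypothesis.

The involution is therefore non-trivial, and $|k|=s^2$ for some integer $s\ge2$. The group $\{a:a\bar a=1\}$ has order $s+1$. It preserves $b$, hence $\alpha_b$, hence $q_b$, and it acts freely on the non-zero elements of $H^1(G,V)$. So $\gamma_G(V,b)\equiv1\pmod{s+1}$.

On the other hand, $|V|^{g-1}$ is a power of $s^2$, so it is also congruent to $1$. Since $s+1\ge3$, the sign of $\gamma_G(V,b)$ is $+$. ∎

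### 2.3. Neutrality for surface groups

We need the following consequence of the isomorphism of character triples above the Glauberman correspondence [Dad80, Tur08].

**Theorem 2.8 (Dade, Turull).** *Let $r$ be a prime, $X$ a finite group, $H$ a normal subgroup of order prime to $r$, and $R$ an $r$-subgroup with $HR$ normal in $X$. Let $\chi$ be an $X$-invariant irreducible character of $H$. Let $\chi^*$ be its Glauberman correspondent, the unique irreducible constituent of $\chi|_{C_H(R)}$ with multiplicity prime to $r$. Then $\chi$ extends to $X$ if and only if $\chi^*$ extends to $N_X(R)$.*

**Proposition 2.9.** *Every simple $\Pi_g$-module is neutral.*

*Proof.* Let $b$ be a form on a simple module $V$, and let $\Gamma$, $R$ and $\widehat V$ be as in Section 2.2.1. Commutators in $\widehat V$ are central and killed by $p$, so $h\mapsto h^{p^2}$ is a homomorphism $\widehat V\to I$. It is already surjective on $I$. Its kernel $H$ is thus a $\Gamma$-stable finite $p$-group, with centre $Z=I[p^2]$ and $H/Z=V$.

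Since $b$ is non-degenerate, $H$ has a unique irreducible character $\chi$ with central character $\mathbf e|_Z$. It has degree $n=|V|^{1/2}$ and vanishes outside $Z$. In $X=H\rtimes\Gamma$ we have $C_H(R)=Z$ and $N_X(R)=Z\times\Gamma$, so $\chi^*=\mathbf e|_Z$ extends to $N_X(R)$. By Theorem 2.8, there is a representation $\omega$ of $X$ whose restriction to $H$ affords $\chi$.

We now follow Frobenius's computation for products of commutators. Fix $x,y\in\Gamma$, and let $u,v$ range over $H$. Put $A=\omega(ux)$ and $B=\omega(vy)$. By the orthogonality relations, the average of $ABA^{-1}$ over $u$ is the scalar $\operatorname{tr}(B)/n$. Likewise, the average of $\operatorname{tr}(B)B^{-1}$ over $v$ is the scalar $1/n$. So the average of $\omega([ux,vy])$ is the scalar $n^{-2}$.

Let $x_i,y_i\in\Gamma$ be the images of the standard generators of $\pi_g$. For $u_i,v_i\in H$, the element

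$$h=\prod_{i=1}^g[u_ix_i,v_iy_i]$$

lies in $H$, and the average of $\chi(h)$ is $n^{1-2g}$.

The element $h$ depends only on the images of the $u_i,v_i$ in $V$. It lies in $Z$ exactly when these images define a cocycle $c\in Z^1(\Pi_g,V)$. In that case $h$ is the value of $(c,\rho)^*\alpha_b$ on the fundamental class, up to a fixed sign convention. Therefore

$$n^{1-2g}=\frac{n}{|V|^{2g}}\sum_{c\in Z^1(\Pi_g,V)}\mathbf e(\pm q_b(c)).$$

The sum equals $|V|^g$. Dividing by the number $|V|$ of coboundaries gives $\gamma_{\Pi_g}(V,b)=|V|^{g-1}>0$. ∎

### 2.4. Counting lifts

Throughout this subsection, $1\to V\to E\to Q\to1$ is an extension of groups in $\mathcal C$ in which $V$ is a simple $Q$-module. Its class is denoted by $\kappa\in H^2(Q,V)$.

**2.4.1.** For $\alpha\in H^2(E,I)$, let $b_\alpha\in\operatorname{Alt}(V)^Q$ be its restriction to $V$.

**Lemma 2.10.**

1. *Suppose that $b_\alpha=0$. There is a class $\lambda_\alpha\in H^1(Q,V^\vee)$, non-zero unless $\alpha$ is inflated from $Q$, with the following property. If $f\colon G\to E$ lifts $\rho\colon G\to Q$ and $c\in Z^1(G,V)$, then*
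$$(cf)^*\alpha=f^*\alpha+\rho^*\lambda_\alpha\cup c.$$
2. *Suppose that $b_\alpha\ne0$. Then $E\to Q$ splits.*

*Proof.* Let $\widehat E$ be the central extension of $E$ by $I$ with class $\alpha$, and let $\widehat V$ be the preimage of $V$.

(1) The group $\widehat V$ is abelian, hence $Q$ acts on it. Since $I$ is divisible, there is an additive section $s\colon V\to\widehat V$. Let $\lambda_\alpha$ be the class of the cocycle $\lambda(x)=xsx^{-1}-s$.

If $\lambda_\alpha=0$, we can choose $s$ equivariant. Then $s(V)$ is normal in $\widehat E$, and $\alpha$ is inflated from the extension $\widehat E/s(V)$ of $Q$.

For the formula, let $\hat f\colon G\to\widehat E$ be a cochain lifting $f$. Then $(s\circ c)\hat f$ lifts $cf$. The two associated $2$-cocycles differ by $\lambda(\rho(x))(xc(y))$, which is the stated cup product.

(2) The form $b_\alpha$ is non-degenerate, so $V$ is non-trivial. Let $\Gamma$ be the image of $Q$ in $\mathrm{GL}(V)$, and $A$ the image of $E$ in $\operatorname{Aut}(\widehat V)$. An automorphism of $\widehat V$ that is trivial on $I$ and on $V$ is given by an element of $V^\vee$. By non-degeneracy, it is conjugation by a unique element of $V$.

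Thus $A$ is an extension of $\Gamma$ by $V$, and $E$ is its pullback to $Q$. This extension splits by Lemma 2.4. ∎

**2.4.2.** Let $(G,\tau_G)$ be a $\mathrm{PD}_2$-group, let $\rho\colon G\to Q$ be a surjection, and put $\tau=\rho_*\tau_G$. For $\alpha\in H^2(E,I)$ define

$$\mathcal Z(\rho;E,\alpha)=\sum_f\mathbf e\bigl(\tau_G(f^*\alpha)\bigr),$$

where $f$ runs over all lifts $G\to E$ of $\rho$.

**Proposition 2.11.** *Lifts exist if and only if $\tau(\varphi_*\kappa)=0$ for all $\varphi\in\operatorname{Hom}_Q(V,I)$. When they exist,*

$$\mathcal Z(\rho;E,\alpha)=\begin{cases}|Z^1(G,V)|\,\mathbf e(\tau(\beta))&\text{if $\alpha$ is the inflation of }\beta\in H^2(Q,I),\\[2pt] 0&\text{if $b_\alpha=0$ and $\alpha$ is not inflated},\\[2pt] |V|\,\gamma_G(V,b_\alpha)\,\mathbf e(\tau(\beta_\alpha))&\text{if }b_\alpha\ne0,\end{cases}$$

*where $\beta_\alpha\in H^2(Q,I)$ can be chosen in terms of the extension and $\alpha$ alone.*

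*Proof.* The obstruction to lifting is $\rho^*\kappa\in H^2(G,V)$. The criterion follows from the injectivity of $D^2_V$ and the surjectivity of $\rho$. When lifts exist, they form a torsor under $Z^1(G,V)$. This gives the first case.

In the second case $\rho^*\lambda_\alpha\ne0$, because inflation is injective in degree one. By duality, $c\mapsto\mathbf e(\tau_G(\rho^*\lambda_\alpha\cup c))$ is a non-trivial character of $Z^1(G,V)$. The sum therefore vanishes by Lemma 2.10(1).

In the third case put $b=b_\alpha$, and use Lemma 2.10(2) to write $E=V\rtimes Q$. The class $\alpha'=\alpha-\alpha_b$ restricts to zero on $V$. Write $\lambda_{\alpha'}=b(c_0,-)$ with $c_0\in H^1(Q,V)$. Lemmas 2.5 and 2.10(1) give

$$\begin{aligned}\tau_G\bigl((c,\rho)^*\alpha\bigr)&=q_b(c)+\tau_G(\rho^*c_0\cup_b c)+\tau(\alpha'|_Q)\\&=q_b(c+\rho^*c_0)+\tau\bigl(\alpha'|_Q-(c_0,\mathrm{id})^*\alpha_b\bigr).\end{aligned}$$

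Take $\beta_\alpha$ to be the last class in parentheses, and sum over $c\in Z^1(G,V)$. The factor $|V|$ is the number of coboundaries. ∎

For a trace $\sigma$ on $E$, let $\mathcal N(\rho;E,\sigma)$ be the number of *surjective* lifts $f$ of $\rho$ with $f_*\tau_G=\sigma$. An *exponential polynomial* is a finite complex linear combination of functions $g\mapsto t^g$ with $t>0$.

**Corollary 2.12.** *The number $\mathcal N(\rho;E,\sigma)$ depends only on the extension, the traces $\tau$ and $\sigma$, the dimension of $H^1(G,V)$, and the isometry classes of the forms $q_b$.*

*If $G$ has genus $g$ and $V$ is neutral, it equals $\Phi(g)$ for an exponential polynomial $\Phi$ that depends only on the extension, $\tau$ and $\sigma$.*

*Proof.* By Fourier inversion on the finite group $H^2(E,I)$, the number of all lifts with $f_*\tau_G=\sigma$ is

$$\frac1{|H^2(E,I)|}\sum_\alpha\mathbf e(-\sigma(\alpha))\,\mathcal Z(\rho;E,\alpha).$$

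Since $V$ is simple, the non-surjective lifts are the maps $s\circ\rho$ with $s$ a section of $E\to Q$. We must therefore subtract the number of sections with $s_*\tau=\sigma$, which does not involve $G$.

Both assertions now follow from Proposition 2.11. For the second, use (2.1) and $\gamma_G(V,b)=|V|^{g-1}$. ∎

## 3. Surface groups and exotic duality groups

We first deduce the uniqueness theorem and Theorem 1.1 from the counts of Section 2.4. We then construct $\mathrm{PD}_2$-groups with prescribed quadratic forms. Finally, we choose these forms so that the obstruction disappears on a subgroup of index two, which proves Theorem 1.2.

### 3.1. The recognition theorem

**3.1.1.** Let $(G,\tau)$ and $(G',\tau')$ be $\mathrm{PD}_2$-groups. A *common quotient* is a finite group $Q$ with surjections $\rho\colon G\to Q$ and $\rho'\colon G'\to Q$ such that $\rho_*\tau=\rho'_*\tau'$. The trivial group is always one.

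A simple $Q$-module $V$ is *matched* if $\dim H^1(G,V)=\dim H^1(G',V)$ and, for every form $b$ on $V$, the two quadratic forms $q_b$ are isometric.

**Lemma 3.1.** *Let $(Q,\rho,\rho')$ be a common quotient. Let $f\colon G\to E$ be a surjective lift of $\rho$, where the kernel of $E\to Q$ is a matched simple module. Then $\rho'$ has a lift $f'$ such that $(E,f,f')$ is a common quotient.*

*Proof.* Put $\sigma=f_*\tau$. By Corollary 2.12, $\mathcal N(\rho';E,\sigma)=\mathcal N(\rho;E,\sigma)\ge1$. ∎

**Theorem 3.2.** *Let $Q_0$ be a common quotient of $G$ and $G'$. Suppose that, for every common quotient lying over $Q_0$, all simple modules are matched. Then there is a trace-preserving isomorphism $G'\to G$ over $Q_0$.*

*Proof.* The groups $H^1(G,V)$ are finite. By induction along a chief series, $G$ therefore has only finitely many homomorphisms to each finite solvable group. So $G$ is countably based, and we can write $G=\varprojlim_{n\ge0}Q_n$, where each $Q_{n+1}\to Q_n$ is a surjection whose kernel is a simple module. Applying Lemma 3.1 repeatedly gives a trace-preserving surjection $\phi\colon G'\to G$ over $Q_0$.

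Let $V$ be a simple $G$-module. It is a matched $Q_n$-module for some $n$, so the injection $H^1(G,V)\to H^1(G',V)$ is bijective. The map $H^2(G,V)\to H^2(G',V)$ is also bijective, since it is dual to the identity of $(V^\vee)^G$. The five-term exact sequence gives

$$\operatorname{Hom}_{G'}(\ker\phi,V)=0.$$

If $\ker\phi$ were non-trivial, it would have a non-trivial finite $G'$-equivariant quotient. A minimal such quotient is abelian by solvability, hence is a simple $G$-module. This is a contradiction. ∎

**3.1.2.** *Proof of Theorem 1.1.* The conditions are necessary by Propositions 2.2 and 2.9.

Conversely, suppose that $G$ satisfies them. By Lemma 2.7, all its simple modules are neutral. Hyperbolic forms of the same dimension are isometric. By (2.1) and Proposition 2.9, every simple module of a common quotient of $G$ and $\Pi_g$ is therefore matched. Apply Theorem 3.2 with $Q_0=1$. ∎

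**Corollary 3.3.** *If $2\notin\Sigma$ or $\Sigma=\{2\}$, every $\mathrm{PD}_2$-group of genus $g$ is isomorphic to $\Pi_g$.*

*Proof.* We show that there are no symplectic modules. If $\Sigma=\{2\}$, the only simple module is $\mathbf F_2$.

Suppose that $2\notin\Sigma$, and let $V$ be symplectic with endomorphism field $k$. Then $V\otimes_k\overline{\mathbf F}_p$ is a self-dual irreducible representation, of dimension at least two, of a finite group of odd order. Such a group has no non-trivial real conjugacy class. By Brauer's permutation lemma, its only real irreducible Brauer character is the trivial one, a contradiction. ∎

### 3.2. Duality groups with prescribed quadratic forms

**3.2.1.** Duality can be checked on simple modules. The proof follows Tate's argument for Demushkin groups; see [Ser63].

**Lemma 3.4.** *Let $(G,\tau)$ be a pro-$\mathcal C$ group with a trace. Suppose that $H^1(G,\mathbf F_p)\ne0$ for all $p\in\Sigma$. Suppose also that, for every simple module $V$, the group $H^1(G,V)$ is finite, $D^1_V$ is bijective and $D^2_V$ is injective. Then $(G,\tau)$ is a $\mathrm{PD}_2$-group.*

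*Proof.* The groups $H^i(G,M)$ are finite for $i\le2$, by induction on the length of $M$. The maps $D^i$ commute up to sign with the long exact sequences, and $D^0_M$ is the transpose of $D^2_{M^\vee}$. The four and five lemmas then show, by induction on the length, that for every $M$

$$D^0_M\text{ is surjective},\qquad D^1_M\text{ is bijective},\qquad D^2_M\text{ is injective}.$$

Next, $p^\infty$ divides $|G|$ for each $p\in\Sigma$. Indeed, the obstruction to lifting a surjection $G\to\mathbf Z/p$ to $\mathbf Z/p^n$ is a class in $H^2(G,\mathbf Z/p^{n-1})$ that dies in $H^2(G,\mathbf Z/p^n)$. Every homomorphism $\mathbf Z/p^{n-1}\to I$ extends to $\mathbf Z/p^n$. The obstruction therefore lies in the kernel of $D^2$, and so it is zero.

Given $M$, choose open subgroups $U'\le U\le G$ such that $U$ acts trivially on $M$ and $|M|$ divides $[U:U']$. The augmentation $\mathbf Z[G/U']\otimes M\to M$ is surjective, and it is zero on invariants. If $M_0$ is its kernel, $H^0(G,M)$ thus embeds in $H^1(G,M_0)$. Since $D^1_{M_0}$ is injective, so is $D^0_M$.

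Hence $D^0$ and $D^2$ are always bijective. In particular, $H^2(G,-)$ is right exact. Every class in $H^3(G,M)$ dies in some finite module $M_1\supset M$, and so comes from $H^2(G,M_1/M)$. By right exactness it is zero. Dimension shifting gives $H^i(G,-)=0$ for all $i\ge3$. ∎

**3.2.2.** Assume now that $2\in\Sigma$. A *marking* of a group $G$ is a surjection $\eta\colon G\to\mathbf Z/2$. The *type* of a simple module $V$ of a marked group is the isomorphism class of the pair formed by $V$ and the image of $G$ in $\mathrm{GL}(V)\times\mathbf Z/2$.

**Theorem 3.5.** *Let $g\ge2$, and let $S$ be any set of types of symplectic modules. There is a marked $\mathrm{PD}_2$-group $G_S$ of genus $g$, unique up to isomorphism, such that for every simple module $V$ and every form $b$ on $V$,*

$$q_b\text{ is hyperbolic}\iff\text{the type of $V$ is not in }S.\tag{3.1}$$

*Proof.* Since $H^2(\mathbf Z/2,I)=0$, uniqueness follows from Theorem 3.2 with $Q_0=\mathbf Z/2$.

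For existence we build a tower of finite groups with compatible traces. Let $(Q,\tau)$ be one stage. Call a simple $Q$-module $V$

- *fresh* if $H^1(Q,V)=H^1(Q,V^\vee)=0$;
- *complete* if $H^1(Q,V)$ has the dimension given in (2.1), $D^1_V$ is bijective, and (3.1) holds.

Both properties are invariant under duality. At every stage, each simple module will be fresh or complete. We start with $Q=1$, for which all simple modules are fresh, and we use two operations.

Each operation replaces $Q$ by an extension $\widetilde Q$ whose kernel is a $p$-group. If this kernel acts non-trivially on a simple $\widetilde Q$-module $X$, it has no non-zero fixed vector, and $X$ has characteristic different from $p$. As in Lemma 2.4, $X$ is then fresh. So we only need to follow the simple modules of $Q$.

*Operation A: killing a class of degree two.* Let $V$ be simple, and let $0\ne\kappa\in H^2(Q,V)$ satisfy $D^2_V(\kappa)=0$. Let $\widetilde Q$ be the extension with class $\kappa$.

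The kernel of the inflation $H^2(Q,I)\to H^2(\widetilde Q,I)$ consists of the classes $\varphi_*\kappa$ with $\varphi\in\operatorname{Hom}_Q(V,I)$. The trace $\tau$ vanishes on these classes. As $I$ is divisible, $\tau$ is induced by a trace on $\widetilde Q$.

For every simple $Q$-module $X$, the transgression $\operatorname{Hom}_Q(V,X)\to H^2(Q,X)$ is injective, because a non-zero map $V\to X$ is an isomorphism. Hence $H^1(\widetilde Q,X)=H^1(Q,X)$. Fresh modules stay fresh, complete modules stay complete, and $\kappa$ dies on $\widetilde Q$.

*Operation B: completing a fresh module $V$.* Put $k=\operatorname{End}_Q(V)$, $M=(V\oplus V^\vee)^l$ and $\widetilde Q=M\rtimes Q$, where

$$l=\begin{cases}g&\text{if $V$ is trivial},\\ (g-1)\dim_kV&\text{if $V$ is non-trivial and self-dual},\\ (2g-2)\dim_kV&\text{otherwise}.\end{cases}$$

For a simple $Q$-module $X$ we have $H^1(\widetilde Q,X)=H^1(Q,X)\oplus\operatorname{Hom}_Q(M,X)$. Only $V$ and $V^\vee$ are affected, and they acquire the required dimension.

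Given $w\in\bigwedge^2M$, define a trace on $\widetilde Q$ by

$$\tilde\tau(\alpha)=\tau(\alpha|_Q)+b_\alpha(w),$$

where $b_\alpha\in\operatorname{Alt}(M)$ is the restriction of $\alpha$. This trace induces $\tau$.

Let $\varphi\in\operatorname{Hom}_Q(M,V)$ and $\psi\in\operatorname{Hom}_Q(M,V^\vee)$. The class $\varphi\cup\psi$ and the pullback of $\alpha_b$ by $\varphi$ both vanish on $Q$. So, if $w=\sum_j m_j\wedge m'_j$, then

$$\tilde\tau(\varphi\cup\psi)=\sum_j\bigl(\langle\varphi m_j,\psi m'_j\rangle-\langle\varphi m'_j,\psi m_j\rangle\bigr),\qquad q_b(\varphi)=\sum_jb(\varphi m_j,\varphi m'_j).\tag{3.2}$$

It remains to choose $w$.

Suppose first that the type of $V$ is not in $S$. Choose $v\in V$ and $\xi\in V^\vee$ with $\langle v,\xi\rangle\ne0$, and put $w=\sum_{i=1}^l v_i\wedge\xi_i$, where the subscript indicates the copy in $M$. The functional $\ell(a)=\langle av,\xi\rangle$ on the field $k$ is non-zero. By (3.2), the cup product is a direct sum of copies of two pairings:

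- the pairing $(a,a')\mapsto\ell(aa')$ on $k\times k$;
- in the self-dual case, the pairing $(s,t)\mapsto-\ell(s^\vee t)$ on $\operatorname{Hom}_Q(V^\vee,V)\times\operatorname{Hom}_Q(V,V^\vee)$.

Both are perfect. If $V$ has a form $b$, it is self-dual, and $q_b$ vanishes on the maps $\varphi$ that are zero on $(V^\vee)^l$. These maps form a subspace of half the dimension, so $q_b$ is hyperbolic.

Suppose now that the type of $V$ is in $S$. Identify $M$ with $V^{2l}$, so that $H^1(\widetilde Q,V)=k^{2l}$. Let $\beta$ be a non-zero invariant alternating $k$-bilinear form, and choose $v,v'$ with $\beta(v,v')=1$. The forms on $V$ are the $b=\operatorname{Tr}_{k/\mathbf F_p}(a\beta)$ with $a\in k^\times$.

Since $l\ge1$, there is a non-degenerate, non-hyperbolic quadratic form $\theta(x)=\sum_{i\le j}d_{ij}x_ix_j$ on $k^{2l}$. Put $w=\sum_{i\le j}(d_{ij}v)_i\wedge v'_j$. By (3.2),

$$q_b=\operatorname{Tr}_{k/\mathbf F_p}(a\theta).$$

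This form is non-degenerate, so $D^1_V$ is bijective by Lemma 2.5. Its Gauss sum is $-|k|^l$, so it is not hyperbolic. In both cases $V$ and $V^\vee$ have become complete.

*Passage to the limit.* First apply Operation B to the trivial module $\mathbf F_2$, which is not symplectic, and choose a marking of the resulting group $(\mathbf Z/2)^{2g}$. All later stages inherit this marking.

Each stage presents countably many tasks: complete a simple module, or kill a class in the kernel of some $D^2_V$. Enumerate the tasks diagonally, so that each is carried out at some later stage unless it has already been achieved.

Let $G_S$ be the inverse limit, with the limit trace. Its cohomology is the direct limit of the cohomology of the stages. So every simple module is complete, and every $D^2_V$ is injective. By Lemma 3.4, $G_S$ is a $\mathrm{PD}_2$-group. Formula (1.1) holds for simple modules, hence for all modules by multiplicativity. ∎

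**Remark 3.6.** The construction gives a $\mathrm{PD}_2$-group for any positive choices of $l$ in Operation B. When $S=\varnothing$ it needs no marking and works for every $\Sigma$. If $|\Sigma|\ge2$, non-trivial simple modules occur, and changing $l$ for one of them shows that (1.1) is not a consequence of duality.

### 3.3. Exotic extensions of degree two

**3.3.1.** We first control neutrality on open subgroups. The proof compares the given group with surface groups of large genus.

**Proposition 3.7.** *Let $G$ be a $\mathrm{PD}_2$-group of genus $g$, let $U$ be an open subgroup, and let $W$ be a simple $U$-module. If all composition factors of $M=\operatorname{Ind}_U^GW$ are neutral, then $W$ is neutral.*

*Proof.* Let $b$ be a form on $W$, and put $d=[G:U]$. Choose a finite quotient $\rho\colon G\to Q$ and a subgroup $Q_1\le Q$ such that $U=\rho^{-1}(Q_1)$ and $W$ is a $Q_1$-module. Let $\tau$ be the trace induced on $Q$.

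Put $E=M\rtimes Q$. The canonical projection $M\to W$ gives a homomorphism $\pi\colon M\rtimes Q_1\to W\rtimes Q_1$. Define $\alpha=\operatorname{cor}(\pi^*\alpha_b)\in H^2(E,I)$.

Through any lift $f$ of $\rho$, the group $G$ acts transitively on $E/(M\rtimes Q_1)$, with stabilizer $U$. The double coset formula therefore gives

$$f^*\alpha=\operatorname{cor}_U^G\bigl((\pi\circ f|_U)^*\alpha_b\bigr).$$

By Shapiro's lemma, $H^1(G,M)\cong H^1(U,W)$ and $M^G=W^U=0$. Using the notation $\mathcal Z$ and $\mathcal N$ also for kernels that are not simple, we obtain

$$\mathcal Z(\rho;E,\alpha)=|M|\,\gamma_U(W,b).\tag{3.3}$$

On the other hand, sorting the lifts by their image and their trace gives

$$\mathcal Z(\rho;E,\alpha)=\sum_{E',\,\sigma}\mathcal N(\rho;E',\sigma)\,\mathbf e\bigl(\sigma(\alpha|_{E'})\bigr).$$

Here $E'$ runs over the subgroups of $E$ that surject onto $Q$, and $\sigma$ over the traces on $E'$ that induce $\tau$.

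Factor $E'\to Q$ along a composition series of the $Q$-module $E'\cap M$. The successive kernels are composition factors of $M$, hence neutral. By Corollary 2.12, $\mathcal N(\rho;E',\sigma)$ is a product of exponential polynomials evaluated at $g$. With (3.3), this yields

$$\gamma_U(W,b)=\Psi(g),$$

where the exponential polynomial $\Psi$ depends only on $(Q,Q_1,\tau,W,b)$.

A trace on $Q$ is the same as a class in $H_2(Q,\mathbf Z)$, and every such class is represented by a closed oriented surface. By adding handles we find, for every large $h$, a surjection $\Pi_h\to Q$ that induces $\tau$. By Proposition 2.9, the preceding computation applies to it with the same $\Psi$.

The preimage of $Q_1$ in $\Pi_h$ is isomorphic to $\Pi_{1+d(h-1)}$. Proposition 2.9 thus gives $\Psi(h)=|W|^{d(h-1)}$ for all large $h$. Two exponential polynomials that agree at all large integers are equal. Hence $\gamma_U(W,b)=|W|^{d(g-1)}>0$. ∎

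**3.3.2.** We next find symplectic modules that stop being symplectic on a subgroup of index two. Let $F$ be the discrete free group of rank two. Fix a surjection $\eta\colon F\to\mathbf Z/2$, with kernel $F^+$.

**Lemma 3.8.** *Let $p$ be an odd prime, and let $P$ be a non-trivial finite $p$-group that is a quotient of $F$. There is an absolutely simple symplectic $\mathbf F_p[F]$-module $V$ of dimension $2|P|$ such that:*

1. *the image $\Gamma$ of $F$ in $\mathrm{GL}(V)$ has a normal $2$-subgroup with quotient $P$, and $\eta$ factors through $\Gamma$;*
2. *no composition factor of $V|_{F^+}$ is symplectic.*

*Proof.* The kernel $N$ of $F\to P$ is free of rank $|P|+1$, and $\eta|_N\ne0$ because $|P|$ is odd. Let $t\in P$ have order $p$. The preimage of $\langle t\rangle$ in $F$ is free of rank $|P|/p+1$. By coprimality, the fixed space of $t$ in $\operatorname{Hom}(N,\mathbf Z/2)$ has this dimension. Since

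$$|P|\cdot2^{|P|/p+1}<2^{|P|+1},$$

some $\xi\in\operatorname{Hom}(N,\mathbf Z/2)$ has trivial stabilizer in $P$. The plane spanned by $\eta|_N$ and $\xi$ also has trivial stabilizer, because an element of odd order that preserves it and fixes $\eta|_N$ must fix $\xi$.

Lift $(\eta,\xi)\colon N\to(\mathbf Z/2)^2$ to a surjection onto the quaternion group $Q_8\subset\mathrm{SL}_2(\mathbf F_p)$. This makes $V_0=\mathbf F_p^2$ an absolutely simple symplectic $N$-module. Its $P$-conjugates are pairwise non-isomorphic, since their kernels determine distinct planes of quadratic characters.

By Clifford theory, $V=\operatorname{Ind}_N^FV_0$ is absolutely simple. The orthogonal sum of the conjugate alternating forms makes it symplectic. The group $P$ permutes the summands regularly, and $N$ acts through a $2$-group. The kernel of the action lies in the kernel of $N\to Q_8$, hence in $F^+$. This proves (1).

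Put $N^+=N\cap F^+$. Over $\overline{\mathbf F}_p$, the module $V_0$ is induced from a character $\chi$ of $N^+$ of order four, and the elements of $N\setminus N^+$ send $\chi$ to $\chi^{-1}$. An element of $F$ that fixes $\chi$ fixes the isomorphism class of $V_0$, so it lies in $N$. The stabilizer of $\chi$ in $F$ is therefore $N^+$.

It follows that the restriction of $V\otimes\overline{\mathbf F}_p$ to $F^+$ is the sum of $\operatorname{Ind}_{N^+}^{F^+}\chi$ and its dual, and that these two modules are irreducible and non-isomorphic. A symplectic composition factor of $V|_{F^+}$ would give a self-dual irreducible constituent. This proves (2). ∎

**3.3.3.** *Proof of Theorem 1.2.* The first assertion is Corollary 3.3. Suppose now that $\Sigma$ contains $2$ and an odd prime $p$.

Since $F$ is residually $p$ and not solvable, it has finite $p$-quotients $P_1,P_2,\dots$ of strictly increasing order and of derived length greater than $m$. Let $V_n$ and $\Gamma_n$ be given by Lemma 3.8, and let $t_n$ be the type of $V_n$. These types are distinct. For a non-empty set $S\subset\{t_1,t_2,\dots\}$, let $G_S$ be the marked group of Theorem 3.5.

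*The groups are exotic, and there are continuum many.* As $g\ge2$, there is a surjection $\pi_g\to F$. It marks $\Pi_g$ and makes each $\Gamma_n$ a marked quotient of $\Pi_g$.

Every chief factor of $\Gamma_n$ is a trivial module or has characteristic two, so its type is not in $S$. Starting from $\mathbf Z/2$, we can therefore apply Lemma 3.1 to $\Pi_g$ and $G_S$ along a chief series of $\Gamma_n$. This shows that $\Gamma_n$ is a marked quotient of $G_S$, so every type $t_n$ occurs for $G_S$.

Consequently $S$ is exactly the set of types of the non-neutral simple modules of $G_S$. By Proposition 2.9, $G_S$ is not isomorphic to any $\Pi_h$. Moreover, distinct sets $S$ give non-isomorphic marked groups. Each $G_S$ has only $2^{2g}-1$ markings, so we obtain $2^{\aleph_0}$ isomorphism classes of groups.

*Property (1).* The group $G_S$ is torsion-free because it is a $\mathrm{PD}_2$-group. The kernel $U$ of its marking is a $\mathrm{PD}_2$-group of genus $2g-1$.

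Let $W$ be a symplectic simple $U$-module, and let $V$ be a composition factor of $\operatorname{Ind}_U^{G_S}W$. The composition factors of $V|_U$ are conjugates of $W$, hence symplectic. By Lemma 3.8(2), the type of $V$ is not in $S$, so $V$ is neutral. Proposition 3.7 shows that $W$ is neutral. By Theorem 1.1, $U\cong\Pi_{2g-1}$.

*Property (2).* Let $E\in\mathcal C$ have derived length at most $m$. It acts on each of its chief factors through a group of derived length at most $m$. None of these modules can therefore have its type in $S$.

Starting from the trivial common quotient, apply Lemma 3.1 along a chief series of $E$, in either direction. This shows that $E$ is a quotient of $G_S$ if and only if it is a quotient of $\Pi_g$. The maximal $m$-step solvable quotients of the two groups are finitely generated by Proposition 2.3, and they have the same finite quotients. They are therefore isomorphic [RZ10, §3.2].

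*Property (3).* An open subgroup of index $d$ is a $\mathrm{PD}_2$-group of genus $1+d(g-1)$, so Proposition 2.3 applies. ∎
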